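# Large balls and zonotopes are exactly isoperimetric in every Cayley graph of $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a general generating set of $\mathbb Z^d$, the vertex- and edge-isoperimetric problems have been solved only asymptotically. We prove that the asymptotic solutions are exact. In every Cayley graph of $\mathbb Z^d$, each sufficiently large ball has the least vertex boundary among sets of its size. Likewise, the lattice points of each sufficiently large integer dilate of the zonotope of the generators have the least edge boundary. We also find the optimal order of the error term in the discrete Wulff inequality, and prove a matching stability estimate.

## 1. Introduction

Let $d\ge2$, and let $U=\{u_1,\dots,u_k\}\subset\mathbb Z^d\setminus\{0\}$ generate $\mathbb Z^d$ as a group. We do not assume $U=-U$. The vertex and edge boundaries of a finite set $A\subset \mathbb Z^d$ are
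$$\partial_{\rm vert}A=|(A+U)\setminus A|,\qquad \partial_{\rm edge}A=\sum_i|(A+u_i)\setminus A|.$$
We write $\partial$ for either one. Put $I(n)=\min_{|A|=n}\partial A$, and call $A$ *optimal* if $\partial A=I(|A|)$. Define
$$B=\{0\}\cup U\ \ \text{(vertex case)},\qquad B=\{0,u_1\}+\dots+\{0,u_k\}\ \ \text{(edge case)}.$$
Let $B_t$ be the $t$-fold sumset of $B$, let $P=\operatorname{conv}B$, and let $v=\operatorname{vol}P$. In the vertex case $B_t$ is the ball of radius $t$. In the edge case $P$ is the zonotope $\sum_i[0,u_i]$.

### Previous results

Exact solutions are known for particular generating sets. These include:

- the standard grid [WW, BL, AB];
- the vertex problem in the $\ell_\infty$ grid [VR];
- the edge problem in several planar lattices [Ha, Br, SS].

Gupta, Levcovitz, Margolis and Stark [GLMS] classified all vertex-optimal sets of the square grid. Briggs and Wells [BW] showed that long intervals are optimal when $d=1$.

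For general $U$, Ruzsa [Ru] (vertex case) and Barber and Erde [BE] (edge case) proved that $I(n)\sim dv^{1/d}n^{1-1/d}$, and that dilates of $P$ are asymptotically optimal. Ruzsa's relative error is $O(n^{-1/(2d)})$. Barber, Erde, Keevash and Roberts [BEKR] proved stability, quantitatively in the vertex case. Mukherjee [Mu] recently obtained the same quantitative estimate for edges, for symmetric $U$. The estimate says that a set with relative boundary deficit $\varepsilon$ differs from a homothet of $P$ in $O\big(n(\varepsilon+n^{-1/(2d)})^{1/2}\big)$ points.

Determining the exact minimum for general $U$ is stated as an open problem in [BEKR]. The edge problem is open even for the $\ell_\infty$ grid with $d\ge3$ (see [SS]). For the face-centred cubic lattice, Strachan [St] gives asymptotic results and bounds.

### New results

For a polynomial $h$, put
$$\delta h(t)=h(t+1)-h(t)\ \ \text{(vertex case)},\qquad \delta h(t)=h'(t)\ \ \text{(edge case)}.$$

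**Theorem 1.** *For either boundary, every $U$ and every finite nonempty $S\subset\mathbb Z^d$, the set $S+B_t$ is optimal for all sufficiently large integers $t$. In particular, $B_t$ and $tP\cap\mathbb Z^d$ are optimal for all large $t$. If $L$ is the Ehrhart polynomial of $P$, then*
$$I(L(t))=\delta L(t)\qquad\text{for all large }t.$$

For the edge problem in an undirected graph one may keep one generator from each pair $\pm u$, which halves the boundary. Stanley's formula for the Ehrhart polynomial of a zonotope [Sta] then gives the following examples, for large $t$.

- The maximum number of contacts among $16t^3+15t^2+6t+1$ balls of the face-centred cubic packing is exactly $96t^3+42t^2+6t$.
- In the $\ell_\infty$ grid on $\mathbb Z^3$, the minimum number of edges leaving a set of $379t^3+87t^2+13t+1$ points is exactly $2274t^2+348t+26$.

The proof needs much finer stability than was available. For a set $A$ of size $n\ge1$, put $\rho=\rho(A)=(n/v)^{1/d}$ and
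$$W(n)=v\big((\rho+1)^d-\rho^d\big)\ \ \text{(vertex case)},\qquad W(n)=dv\rho^{d-1}\ \ \text{(edge case)}.$$
We use the same formulas for real $n>0$. Define
$$D(A)=\partial A-W(n),\qquad \alpha(A)=\min_{x\in\mathbb R^d}\big|A\,\triangle\,((x+\rho P)\cap\mathbb Z^d)\big|.$$

**Theorem 2.** *There is $C=C(U)$ such that, for either boundary:*

*(a) $-C\rho^{d-3}\le I(n)-W(n)\le C\rho^{d-2}$ for all $n\ge1$.*

*(b) If $s\ge1$ and $D(A)\le s^2\rho^{d-3}$, then $\alpha(A)\le Cs\rho^{d-1}$.*

This replaces $n^{-1/(2d)}$ by $n^{-2/d}$, both in the lower bound and in the stability estimate. The exponent $d-3$ in (a) cannot be lowered in any dimension. Section 8 applies the theorems to questions from [BEKR] and [BW], and to fluctuations of optimal sets.

We do not determine $I(n)$ exactly for every $n$, and we do not compute the threshold for $t$ in Theorem 1.

### Method

The key idea comes from [GLMS]. There a set is compared with its enclosing box. Its optimality is decided by the part of the box that it omits, and by the *excess* of the box, which says how many points must be removed before the least possible boundary drops.

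We follow this plan with the boxes $B_T$. After trimming, any competitor to $S+B_t$ has an enclosing box with $T=t+O(1)$ (Sections 3 and 4). We lift the omitted part to $\mathbb Z^k$, where the generators satisfy no relations and the isoperimetric problem is solved (Section 5). We then prove the required excess estimate in $\mathbb Z^k$ (Section 6).

## 2. Preliminaries

Constants $c,C>0$ and implied constants depend only on $U$ unless stated otherwise.

Both boundaries have the form
$$\partial A=\sum_{G\in\mathcal G}\big(|A+G|-|A|\big),$$
where $\mathcal G=\{B\}$ in the vertex case and $\mathcal G=\{\{0,u_i\}:i\le k\}$ in the edge case. Hence $\partial$ is translation invariant and submodular. Deleting the lexicographically largest point of $A$ lowers every $|A+G|$ by at least one, so $I$ is nondecreasing.

Since $|A\triangle(A+u_i)|\le2\partial A$ and $U$ generates $\mathbb Z^d$,
$$|A\triangle(A+z)|\le C_z\,\partial A\qquad(z\in\mathbb Z^d).\tag{1}$$
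Write $\hat A=A+[0,1)^d$. By (1), the points within a fixed distance of both $\hat A$ and its complement have volume $O(\partial A)$.

By Carathéodory's theorem, a point of $(r+1)P$ is a nonnegative combination of $d+1$ points of $B$ with total weight $r+1$. If $r\ge d$, some weight is at least $1$. Therefore
$$(r+1)P=rP+B\qquad(r\ge d).\tag{2}$$

Every finite subset of $\mathbb Z^d$ lies in a translate of some $B_t$. Indeed, write its points as integer combinations of the $u_i$ and add a large multiple of $\sum u_i$. Rounding coefficients down shows that $rP$ lies within bounded distance of $B_{\lfloor r\rfloor}$. So there is $c_0$ such that
$$(x+rP)\cap\mathbb Z^d\ \text{ lies in a lattice translate of }B_t\text{ whenever }t\ge r+c_0.\tag{3}$$

We use the polynomial growth theorem of Khovanskii and Nathanson [Kh, Na]. For finite nonempty sets $S,X_1,\dots,X_r$ in an abelian group, the size of the sumset $S+t_1X_1+\dots+t_rX_r$ is a polynomial in $(t_1,\dots,t_r)$ once all $t_i$ are large. Here $t_iX_i$ denotes an iterated sumset.

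**Lemma 3.** *For finite nonempty $S$ there is an integer-valued polynomial $h_S$, with leading term $vt^d$, such that for large $t$*
$$|S+B_t|=h_S(t),\qquad\partial(S+B_t)=\delta h_S(t).$$
*In the edge case $h_S$ has integer coefficients.*

*Proof.* The leading term follows from (3) and $B_t\subset tP$. The vertex case is then immediate.

In the edge case let $H(t_1,\dots,t_k)$ be the polynomial for $X_i=\{0,u_i\}$. It grows at most linearly in each variable, so it has degree at most one in each. Being integer valued, it has integer coefficients. Put $h_S(t)=H(t,\dots,t)$. The boundary is the sum of the partial differences of $H$ at $(t,\dots,t)$. These equal the partial derivatives, whose sum is $h_S'(t)$. ∎

**Lemma 4.** *Let $s\ge1$ and $h(t)=vt^d+\sum_{i=1}^d c_it^{d-i}$, with $|c_i|\le C_0s^i$. If $t/s$ is large, then*
$$(h(t)/v)^{1/d}=t+O(s),\qquad \delta h(t)=W(h(t))+O(s^2t^{d-3}),$$
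*with constants depending also on $C_0$.*

*Proof.* Write $h=v(t+a)^d+g$ with $a=c_1/(dv)$. Then $\deg g\le d-2$, $g(t)=O(s^2t^{d-2})$ and $\delta g(t)=O(s^2t^{d-3})$. Hence $(h(t)/v)^{1/d}=t+a+O(s^2/t)$. Finally, applying $\delta$ to $v(t+a)^d$ gives exactly $W(v(t+a)^d)$. ∎

Take the least $t$ with $|B_t|\ge n$. Monotonicity of $I$ and Lemmas 3 and 4 give $I(n)\le W(n)+C\rho^{d-2}$. This is the upper bound in Theorem 2(a).

## 3. Proof of Theorem 2

For a set $E\subset\mathbb R^d$ of finite perimeter, with outer normal $\nu_E$ and volume $vr^d>0$, put
$$\operatorname{Per}E=\int_{\partial^*E}\max_{p\in P}\langle p,\nu_E\rangle,\qquad \operatorname{def}E=\operatorname{Per}E-dvr^{d-1}.$$
As in [BEKR, CL, Mu], we use the quantitative Wulff inequality of Figalli, Maggi and Pratelli [FMP, Theorem 1.1]:
$$\operatorname{def}E\ \ge\ c\,r^{-d-1}\min_x\operatorname{vol}\big(E\triangle(x+rP)\big)^2.$$
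In particular $\operatorname{def}E\ge0$. Moreover, if $\rho=\rho(A)$ is large and $\operatorname{vol}(E\triangle\hat A)=O(\rho^{d-1})$, then $r=\rho+O(1)$, and so
$$\alpha(A)^2\le C\rho^{d+1}\big(\operatorname{def}E+\rho^{d-3}\big).\tag{4}$$
Since $W''(n)=O(\rho^{-d-1})$, for large $\rho$ we also have
$$W(n')=W(n)+W'(n)(n'-n)+O(\rho^{d-3})\quad\text{if }n'=n+O(\rho^{d-1}).\tag{5}$$

The lower bound in (a) is trivial if $\rho$ is bounded or $\partial A>2W(|A|)$. In (b), we always have $\alpha(A)=O(\rho^d)$, and we may enlarge $s$ by a constant factor. So in (b) we may assume $C_*\le s\le\rho/C_*$ for a large constant $C_*$. Then $\rho$ is large and $\partial A\le2W(|A|)$.

### The edge case

We smooth with a box spline. Let $\mu_i$ be the uniform probability measure on the segment $[0,u_i]$, and put
$$f=1_{\hat A}*\mu_1*\dots*\mu_k.$$
Then $0\le f\le1$ and $\int f=|A|$. The derivative of $f$ along $u_i$ is $1_{\hat A}-1_{\hat A+u_i}$ convolved with the other $\mu_j$. Its negative part therefore has integral at most $|(A+u_i)\setminus A|$. Since $U$ spans $\mathbb R^d$, we have $f\in W^{1,1}$.

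Put $E_\tau=\{f>\tau\}$. The support function of $P$ is $\sum_i\langle u_i,\cdot\rangle_+$, so the coarea formula gives
$$\int_0^1\operatorname{Per}E_\tau\,d\tau=\sum_i\int\langle u_i,-\nabla f\rangle_+\le\partial A.$$
For $0<\tau<1$, (1) gives $\operatorname{vol}(E_\tau\triangle\hat A)=O(\rho^{d-1})$. Also $\int_0^1\operatorname{vol}E_\tau\,d\tau=|A|$. The linear term in (5) therefore integrates to zero, and
$$0\le\int_0^1\operatorname{def}E_\tau\,d\tau\le D(A)+C\rho^{d-3}.$$
This proves (a). Applying (4) to a suitable $E_\tau$ proves (b).

### The vertex case

The next lemma adapts Petridis's argument of adding translates one at a time [Pe].

**Lemma 5.** *Let $\rho=\rho(K)$ be large, $\partial K\le2W(|K|)$ and $\sigma\ge0$. Suppose that*
$$D(K')\ge D(K)-\sigma\rho^{-2}|K\setminus K'|\quad\text{for all }K'\subset K\text{ with }|K'|\ge|K|/2.$$
*Then $\eta:=D(K)+C(1+\sigma)\rho^{d-3}$ satisfies $\eta\ge0$ and $\alpha(K)^2\le C\rho^{d+1}(\eta+\rho^{d-3})$.*

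*Proof.* Put $n=|K|$, $\beta=(1+\sigma)\rho^{d-3}$ and
$$F(X)=\partial X-W(n)-W'(n)(|X|-n).$$
The function $F$ is submodular and translation invariant, and $F(K)=D(K)$.

Let $X$ be a nonempty union of translates of $K$ by bounded lattice vectors, and let $z$ be another such vector. By (1), $X\cap(K+z)$ omits only $O(\rho^{d-1})$ points of $K+z$. The hypothesis and (5) give $F(X\cap(K+z))\ge F(K)-C\beta$. By submodularity, $F(X\cup(K+z))\le F(X)+C\beta$. Hence
$$F(K+Q_0)\le D(K)+C\beta\tag{6}$$
for every nonempty $Q_0\subset\mathbb Z^d$ in a fixed bounded region.

Let $Q=dP+[0,1]^d$ and $E=K+Q$. By (2), $E+B=E+P$. Apply (6) to $Q_0=(Q-y)\cap\mathbb Z^d$ and integrate over $y\in[0,1)^d$. Since $\operatorname{vol}E=n+O(\rho^{d-1})$, (5) yields
$$\operatorname{vol}(E+P)-\operatorname{vol}E-W(\operatorname{vol}E)\le\eta.\tag{7}$$

For $0\le\tau\le1$ put $E_\tau=E+\tau P$, and write $\operatorname{vol}E_\tau=v\,r(\tau)^d$. By (1), $\operatorname{vol}(E_\tau\triangle\hat K)=O(\rho^{d-1})$, so $r(\tau)=\rho+O(1)$. Each $E_\tau$ is a finite union of convex polytopes. Its volume is Lipschitz in $\tau$, with right derivative $\operatorname{Per}E_\tau$. Thus
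$$r(1)-r(0)-1=\int_0^1\frac{\operatorname{def}E_\tau}{dv\,r(\tau)^{d-1}}\,d\tau\ \ge0.$$
The left side of (7) equals $v\big(r(1)^d-(r(0)+1)^d\big)$. So $\eta\ge0$, and $\operatorname{def}E_\tau\le C\eta$ for some $\tau$. Now apply (4). ∎

*Proof of (a).* Given $A$, choose a nonempty $K\subset A$ minimizing $D(K)/\rho(K)^{d-3}$, and call the minimum $-M$. We must bound $M$ from above. We may assume that $M>0$ and that $\rho=\rho(K)$ is large. For $K'\subset K$ with $|K'|\ge|K|/2$,
$$D(K')-D(K)\ge M\big(\rho^{d-3}-\rho(K')^{d-3}\big)\ge-CM\rho^{-3}|K\setminus K'|.$$
Lemma 5 with $\sigma=CM/\rho$ gives $M\le C(1+M/\rho)$. Hence $M$ is bounded.

*Proof of (b).* Let $\rho=\rho(A)$, and choose a nonempty $K\subset A$ minimizing $D(K)+s\rho^{-2}|A\setminus K|$. Then
$$D(K)+s\rho^{-2}|A\setminus K|\le s^2\rho^{d-3}.\tag{8}$$
Part (a) implies $D(K)\ge-C\rho^{d-2}$, so $|A\setminus K|\le(s/\rho+C/s)\rho^d\le|A|/2$. Thus $\rho(K)$ is comparable to $\rho$, and (a) gives $D(K)\ge-C\rho^{d-3}$.

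Now (8) gives $|A\setminus K|\le Cs\rho^{d-1}$ and $\partial K\le 2W(|K|)$. Lemma 5 applies with $\sigma=s$ and gives $\alpha(K)\le Cs\rho^{d-1}$. Hence $\alpha(A)\le Cs\rho^{d-1}$. ∎

## 4. The enclosing box

Stability controls only the number of points outside a homothet of $P$. The next lemma converts this into containment. Each point it discards is paid for by a saving of $\lambda$ in the boundary.

**Lemma 6.** *Let $\lambda,\rho>0$, and suppose that $\mu:=|A\setminus(x+\rho P)|\le\lambda^{-d}/2$. Then some $K\subset A$ lies in a translate of $(\rho+C\lambda^{d-1}\mu)P$ and satisfies*
$$\partial K+\lambda|A\setminus K|\le\partial A.$$

*Proof.* Choose $K\subset A$ minimizing $\partial K+\lambda|A\setminus K|$. We may assume $K\neq\emptyset$. By minimality,
$$\partial K-\partial(K\setminus Y)\le\lambda|Y|\qquad(Y\subset K).$$

Let $\nu$ be a linear functional whose maximum on $P$ is attained on a facet. Call $z$ a *step* if $z=b-b'$, where $b,b'$ lie in one $G\in\mathcal G$ and $b$ maximizes $\nu$ on $G$. Since $P=\sum_G\operatorname{conv}G$, there are $d-1$ linearly independent steps with $\nu(z)=0$. There is also a step with $\nu(z)>0$.

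For real $\theta$ and a step $z$, put
$$Y=K\cap\{\nu>\theta\},\qquad Y_z=\{y\in Y:\ \nu(y-z)>\theta,\ y-z\notin K\}.$$
The sets $Y+b$ and $Y_z+b'$ are disjoint subsets of $K+G$. On both we have $\nu>\theta+\nu(b)$, so both avoid $(K\setminus Y)+G$. Removing $Y$ therefore lowers $|K+G|$ by at least $|Y|+|Y_z|$. In the same way it lowers every other $|K+G'|$ by at least $|Y|$. Hence
$$|Y_z|\le\partial K-\partial(K\setminus Y)\le\lambda|Y|.\tag{9}$$

Let $m=\max_K\nu$ and $J=K\cap\{\nu=m\}$. Apply (9) with $\theta$ just below $m$ and $\nu(z)=0$. It shows that the projection of $J$ along $z$ has at most $\lambda|J|$ points. By the Loomis–Whitney inequality, one of the $d-1$ projections has at least $|J|^{(d-2)/(d-1)}$ points; for $d=2$ this is trivial. Thus $|J|\ge\lambda^{1-d}$.

Now take $\theta=\max_{x+\rho P}\nu$ and suppose that $m>\theta$. Then $|Y|\le\mu$. Fix a step with $\nu(z)>0$. From each $y\in J$, follow $y,y-z,y-2z,\dots$ for as long as $\nu>\theta$. These progressions are disjoint, and each has at least $(m-\theta)/\nu(z)$ terms. Each either lies in $Y$ or contains a point of $Y_z$. By (9),
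$$\lambda^{1-d}\le|J|\le\frac{\nu(z)\mu}{m-\theta}+\lambda\mu.$$
Since $\lambda\mu\le\lambda^{1-d}/2$, we get $m-\theta\le2\nu(z)\lambda^{d-1}\mu$.

This bound holds for every facet. So $K\subset x+\rho P+C\lambda^{d-1}\mu\,(P-p_0)$, where $p_0$ is a fixed interior point of $P$. ∎

## 5. Lifting the omitted part of the box

Consider $\mathbb Z^j$ with generators $e_1,\dots,e_j$ and the same type of boundary. Let $f_j$ be its isoperimetric profile, with $f_j(0)=0$.

Let $\Omega_T\subset\mathbb Z^k$ be the analogue of $B_T$. It is the simplex $\{y\ge0:\sum y_i\le T\}$ in the vertex case and the cube $\{0,\dots,T\}^k$ in the edge case. The map $\pi(y)=\sum y_iu_i$ sends $\Omega_T$ onto $B_T$.

**Lemma 7.** *For every $K\subset B_T$,*
$$\partial K\ \ge\ \partial B_T-\partial\Omega_T+f_k\big(|\Omega_T|-|B_T|+|K|\big).$$

*Proof.* We use lexicographically least representations, as in [Ma, NR]. For each $x\in B_T\setminus K$, delete from $\Omega_T$ the least point of $\Omega_T\cap\pi^{-1}(x)$. Call the remaining set $\tilde K$. Then $|\Omega_T\setminus\tilde K|=|B_T\setminus K|$.

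Let $G\in\mathcal G$, and let $\tilde G\subset\mathbb Z^k$ be obtained from it by replacing each $u_i$ by $e_i$. Take $x\in(B_T+G)\setminus(K+G)$, and let $y$ be the least point of $(\Omega_T+\tilde G)\cap\pi^{-1}(x)$. We claim that $y\notin\tilde K+\tilde G$.

Suppose $y=y'+g$ with $y'\in\tilde K$ and $g\in\tilde G$. Since $x\notin K+G$, we have $\pi(y')\in B_T\setminus K$. As $y'$ was not deleted, there is a smaller $y''\in\Omega_T$ with $\pi(y'')=\pi(y')$. Then $y''+g$ contradicts the choice of $y$. This proves the claim.

Distinct points $x$ give distinct points $y$, so
$$|B_T+G|-|K+G|\le|\Omega_T+\tilde G|-|\tilde K+\tilde G|.$$
Subtract $|B_T\setminus K|$ from both sides and sum over $G$. This gives $\partial B_T-\partial K\le\partial\Omega_T-\partial\tilde K$. Finally, $\partial\tilde K\ge f_k(|\tilde K|)$. ∎

## 6. The excess estimate

For $j\ge1$ and $a\in\mathbb Z$ define
$$q_{j,a}(t)=\binom{t+a}{j}\ \ \text{(vertex case)},\qquad q_{j,a}(t)=\prod_{i=0}^{j-1}\Big(t+\Big\lfloor\frac{a+i}{j}\Big\rfloor\Big)\ \ \text{(edge case)}.$$
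These count the points of a simplex, or of a cuboid whose sides differ by at most one. The boundary of that set is $\delta q_{j,a}(t)$. For $j\ge2$,
$$q_{j,a}-q_{j,a-1}=q_{j-1,a'},\tag{10}$$
where $a'=a-1$ in the vertex case and $a'=a-\lceil a/j\rceil$ in the edge case.

The profiles $f_j$ are classical. Clearly $f_1(n)=1$ for $n\ge1$. For $j\ge2$, $t\ge|a|+j+1$ and $0\le n\le q_{j,a}(t)-q_{j,a-1}(t)$,
$$f_j\big(q_{j,a-1}(t)+n\big)=\delta q_{j,a-1}(t)+f_{j-1}(n).\tag{11}$$

In the vertex case, (11) is Macaulay's theorem [Ma], after homogenizing. In $j+1$ variables, the least number of multiples in the next degree of $\sum_{i=l}^j\binom{m_i}{i}$ monomials of equal degree is $\sum_{i=l}^j\binom{m_i+1}{i}$. Here $m_j>\dots>m_l\ge l\ge1$. Eliahou and Mazumdar [EM] previously applied Macaulay's theorem to iterated sumsets.

In the edge case, (11) is the edge-isoperimetric theorem for $\mathbb Z^j$ [BL, Theorem 15; AB]. An optimal set is obtained from the largest such cuboid that the size allows, by placing an optimal $(j-1)$-dimensional set on a largest face.

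We also need two rough estimates. The Loomis–Whitney inequality gives $f_j(n)\ge n^{1-1/j}$ for $n\ge1$. For $j\ge2$, Theorem 2(a) gives a constant $\gamma_j$ with
$$f_j(n)=\gamma_jn^{1-1/j}+O(n^{1-2/j}).\tag{12}$$

In the vertex case, let $\mathcal P_j$ be the set of integer-valued polynomials with leading term $t^j/j!$. In the edge case, let it be the set of monic polynomials of degree $j$ with integer coefficients. Call $N\in\mathcal P_j$ *admissible* if $f_j(N(t))\le\delta N(t)$ for all large $t$.

The expansion in the next proof is modelled on Gotzmann's representation of Hilbert polynomials [Go].

**Lemma 8.** *There is $\Lambda>0$, depending only on $k$, with the following property. Let $N\in\mathcal P_k$ be admissible and let $s\ge1$. Suppose that for each $l$ the coefficient of $t^l$ in $N$ is at most $C_2s^{\max(d-l,0)}$ in absolute value. Then for integers $T\ge C_3s^{2^{d-1}}$, where $C_3=C_3(C_2,k)$, and $0\le m\le N(T)$,*
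$$f_k(N(T)-m)\ge\delta N(T)-\Lambda m/T.$$

*Proof.* **Step 1: expanding $N$.** Let $N_j\in\mathcal P_j$ be admissible, with $j\ge2$. By (10) there is a unique integer $a_j$ such that $R=N_j-q_{j,a_j}$ has degree at most $j-2$.

Suppose that $R$ has degree $e\ge0$ and positive leading coefficient. For large $t$, (11) and admissibility give
$$R(t)^{1-1/(j-1)}\le f_{j-1}(R(t))\le\delta R(t)=O(t^{e-1}).$$
This is impossible, since $e<j-1$. Hence $N_j(t)\le q_{j,a_j}(t)$ for large $t$.

Put $N_{j-1}=N_j-q_{j,a_j-1}$, which lies in $\mathcal P_{j-1}$. For large $t$ we have
$$0\le N_{j-1}(t)\le q_{j-1,a_j'}(t),\tag{13}$$
so (11) shows that $N_{j-1}$ is admissible.

Starting with $N_k=N$, we obtain $N_k,\dots,N_1$ and integers $a_k,\dots,a_1$, where $N_1=t+a_1$. Comparing the coefficients of $t^{j-2}$ in (13) gives $a_{j-1}\le a_j'$.

**Step 2: bounding the $a_j$.** Comparing the coefficients of $t^{j-1}$ in $N_j=N-\sum_{i>j}q_{i,a_i-1}$ gives
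$$|a_j|\le C\Big(s^{\max(d-j+1,0)}+\sum_{i>j}(1+|a_i|)^{i-j+1}\Big).$$
Use downward induction and the inequality $l+1\le2^l$. We get $a_j=O(1)$ for $j>d$ and $a_j=O(s^{2^{d-j}})$ for $j\le d$, with constants depending on $C_2$ and $k$. Choose $C_3$ so that $T\ge2(k+2+\max_j|a_j|)$.

All linear factors of the polynomials $q$ now in use take values between $T/2$ and $3T/2$ at $T$. In this range $q_{j,a}(T)$ increases with $a$. Since $a_{j-1}\le a_j'$, upward induction on $j$ using (10) gives
$$q_{j,a_j-1}(T)\le N_j(T)\le q_{j,a_j}(T).$$
In particular, (13) holds at $t=T$. Also $cT^j\le N_j(T)\le CT^j$. From here on, all constants depend only on $k$.

**Step 3: removing $m$ points.** We prove by induction on $j$ that
$$f_j(N_j(T)-m)\ge\delta N_j(T)-\Lambda_jm/T\qquad(0\le m\le N_j(T)).$$
For $j=1$ the left side equals $1=\delta N_1$ unless $m=N_1(T)\ge T/2$. So $\Lambda_1=2$ works.

Let $j\ge2$. If $m\le N_{j-1}(T)$, the claim follows from (11) and the induction hypothesis. In particular, $\delta N_j(T)\le f_j(N_j(T))$.

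If $m>N_{j-1}(T)$, then $m\ge cT^{j-1}$. With $n=N_j(T)$, (12) gives
$$\delta N_j(T)-f_j(n-m)\le f_j(n)-f_j(n-m)\le\gamma_jmn^{-1/j}+CT^{j-2}\le Cm/T.$$
This completes the induction. Take $\Lambda=\Lambda_k$. ∎

## 7. Proof of Theorem 1

We prove a quantitative version.

**Proposition 9.** *For every $C_0$ there is $C_1=C_1(C_0,U)$ with the following property. Let $s\ge1$. Suppose that $S$ lies in a translate of $B_{\lfloor C_0s\rfloor}$, and that for $i\ge1$ the coefficient of $t^{d-i}$ in $h=h_S$ is at most $C_0s^i$ in absolute value. Then*
$$I(h(t))\ge\delta h(t)\qquad\text{for all integers }t\ge C_1s^{2^{d-1}}.$$

*Proof.* In this proof constants may depend on $C_0$, but not on $C_1$. Let $|A|=h(t)$ and $\partial A\le\delta h(t)$. We show that $\partial A\ge\delta h(t)$.

By Lemma 4, $\rho=t+O(s)$ and $D(A)\le Cs^2\rho^{d-3}$. Theorem 2(b) gives $\alpha(A)\le Cst^{d-1}$.

Apply Lemma 6 with $\lambda=\Lambda/t$. Its hypothesis holds when $C_1$ is large. By (3), after translating $A$ we obtain $K\subset A$ and an integer $w$ with $C_0s\le w\le Cs$ such that
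$$K\subset B_T,\qquad \partial A\ge\partial K+\Lambda m/t,\tag{14}$$
where $T=t+w$ and $m=|A\setminus K|$.

Let $b=h_{\{0\}}$ and $\omega(\tau)=|\Omega_\tau|$, so that $\partial\Omega_\tau=\delta\omega(\tau)$. With $w$ now fixed, define the polynomial
$$N(\tau)=\omega(\tau)-b(\tau)+h(\tau-w).$$
The leading terms of $b$ and $h$ cancel, and $k\ge d$, so $N\in\mathcal P_k$. Its coefficient of $\tau^l$ is $O(s^{\max(d-l,0)})$.

For all large $\tau$, a translate of $S+B_{\tau-w}$ lies in $B_\tau$. Lemma 7 applied to this translate, together with Lemma 3, says that $f_k(N(\tau))\le\delta N(\tau)$. So $N$ is admissible.

For large $C_1$ we have $|B_T|=b(T)$ and $\partial B_T=\delta b(T)$. Apply Lemma 7 to $K$, and then Lemma 8:
$$\partial K\ge\delta b(T)-\delta\omega(T)+f_k(N(T)-m)\ge\delta h(t)-\Lambda m/T.$$
Since $T\ge t$, (14) gives $\partial A\ge\delta h(t)$. ∎

For fixed $S$, take $s=1$ and $C_0$ large. By Lemma 3, the set $S+B_t$ attains the bound in Proposition 9 for large $t$, so it is optimal. By (2),
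$$tP\cap\mathbb Z^d=(dP\cap\mathbb Z^d)+B_{t-d}\qquad(t\ge d).$$
This gives the statements about $tP\cap\mathbb Z^d$ and $L$, and completes the proof of Theorem 1. ∎

## 8. Consequences

### The questions of Barber, Erde, Keevash and Roberts

In [BEKR, Section 4] the authors ask for tighter error terms. They also ask whether
$$\partial A\ge dv^{1/d}|A|^{1-1/d}\tag{15}$$
always holds, for each of the two boundaries.

**Corollary 10.** *In the vertex case, (15) holds for every $U$ and all sufficiently large $A$. In the edge case, for every $d\ge2$ there is a $U$ for which (15) fails for arbitrarily large $A$. For both boundaries and every $d\ge2$, the exponent $d-3$ in Theorem 2(a) cannot be lowered.*

The size restriction in the vertex case is needed, since a single point violates (15) when $dv^{1/d}>k$.

*Proof.* In the vertex case $W(n)\ge dv\rho^{d-1}+v\rho^{d-2}$, so Theorem 2(a) gives (15) for large $n$.

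In the edge case take $U=\{e_1,\dots,e_d,-\sum_i e_i\}$. The kernel of $\pi$ is generated by $(1,\dots,1)$. So, with $r=t+\frac12$,
$$|B_t|=(t+1)^{d+1}-t^{d+1}=vr^d+\beta r^{d-2}+O(r^{d-4}),$$
where $v=d+1$ and $\beta=\frac14\binom{d+1}3>0$. Then $\rho=r+\beta/(dvr)+O(r^{-3})$, and Lemma 3 gives
$$D(B_t)=\big((d-2)\beta-(d-1)\beta+o(1)\big)r^{d-3}=-(\beta+o(1))\rho^{d-3}.$$
The vertex problem with generating set $B\setminus\{0\}$ has the same sets $B_t$ and the same asymptotic value of $D(B_t)$. ∎

### Fluctuations of optimal sets

For the edge problem in the standard grid, Mainini and Schmidt [MS] proved that the largest value of $\alpha$ on optimal sets has sharp order $n^{(d-1+2^{1-d})/d}$. Their lower bound holds in far greater generality. The upper bound below follows the approach of Cicalese and Leonardi [CL].

**Corollary 11.** *Every optimal set of size $n$ has $\alpha(A)\le Cn^{1-1/(2d)}$. Suppose that $P$ is centrally symmetric, as it is in the edge case and whenever $U=-U$. Then there are arbitrarily large optimal sets with*
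$$\alpha(A)\ge c\,n^{(d-1+2^{1-d})/d}.$$
*In particular, for $d=2$ the sharp order is $n^{3/4}$ for all such generating sets.*

*Proof.* The upper bound is Theorem 2 with $s=C\sqrt\rho$.

For the lower bound, take a nonzero lattice vector $u$ parallel to a facet of $P$, and put $A=\{0,u,\dots,su\}+B_t$. Repeat the proof of Lemma 3 with the additional summand $\{0,u\}$. It gives a polynomial $H(s,t)$ such that $|A|=H(s,t)$ and $\partial A=\delta H(s,t)$ whenever $s$ and $t$ are both large. Here $\delta$ acts on $t$.

Since $|A|=O((s+t)^d)$, the total degree of $H$ is at most $d$. So Proposition 9 applies with $C_0$ independent of $s$. Thus $A$ is optimal for large $s$ and $t=\lceil C_1s^{2^{d-1}}\rceil$.

At least $ct^{d-1}$ lines parallel to $u$ meet $B_t$. Hence $|A|\ge|B_t|+cst^{d-1}$, and $\rho\ge t+cs$ for large $s$. But $A$ lies in the slab between two opposite facets of $tP$. Every translate of $\rho P$ therefore has a facet at distance at least $cs$ outside this slab, and so has at least $cst^{d-1}$ lattice points outside it. ∎

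### Nested optimal sets

Theorem 1 gives an infinite increasing chain of optimal sets in every Cayley graph of $\mathbb Z^d$. Barber and Erde asked whether such a chain can contain a set of every sufficiently large size (see [BW]). For edges and $d\ge2$, Strachan and Swanepoel [SS] gave counterexamples. Briggs and Wells [BW] record the vertex case as open. The confinement argument of [SS] adapts to settle it.

**Proposition 12.** *Let $d\ge2$, and consider the vertex problem with $B=\{-2,\dots,2\}\times\{-1,0,1\}^{d-1}$. There is no chain $A_{n_0}\subset A_{n_0+1}\subset\cdots$ of optimal sets with $|A_n|=n$.*

*Proof.* Let $x\in A_n$ have maximal first coordinate. Adding $x+e_1$ increases $|A_n+B|$ by at most $3^{d-1}$. Adding a point whose second coordinate lies outside the range of those in $A_n$ increases it by at least $5\cdot3^{d-2}$, which is larger. So all the $A_n$ lie in one slab of fixed width. This contradicts the upper bound in Corollary 11. ∎
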